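\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}

\title{An elementary approach to stability on weighted quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sektnan's description of the stable weights supported on two edges of a convex quadrilateral. We write the Donaldson-Futaki invariant as an integral of second derivatives against two quartics, given in closed form by the values of the associated affine function at the vertices. One formula covers all quadrilaterals, and it is verified by comparing three coefficients. The quartics are those underlying the constructions of Apostolov-Calderbank-Gauduchon and Legendre, but no result about these constructions is used.
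\end{abstract}

\maketitle

\section{Introduction}

Extremal K\"ahler metrics on a toric surface are closely tied to an inequality for convex functions on its moment polygon, introduced by Donaldson in \cite{Don02}. The inequality involves a weight on each edge, and it makes sense for every convex polygon, rational or not. Positive weights correspond to cone angles. Zero weights correspond to removing a divisor, and they arise when an unstable polygon is cut into semistable pieces, see \cite{Don02} and \cite{Sze08}.

Deciding whether given weights are stable is difficult in general. For a convex quadrilateral $Q$ with weights on two edges only, the question was answered by Sektnan. The purpose of this article is to give a simpler proof of his result, which is the following. The conventions are fixed in section \ref{background}, and the numbers $r_0$ and $r_1$ are given in section \ref{statement}.

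\begin{thm}[{\cite[Thm. 1.1]{Sek18}}]\label{main}
Fix distinct edges $E_i,E_j$ of $Q$ and consider the weights $(1-r)E_i+rE_j$ with $r\in[0,1]$. If the two edges are parallel, none of these weights is stable. Otherwise there are explicit numbers $0\leq r_0<r_1\leq 1$ such that the set of stable $r$ is
\begin{itemize}
\item $(r_0,r_1)$ if the edges are opposite,
\item $[r_0,r_1]\cap(0,1)$ if the edges are adjacent.
\end{itemize}
\end{thm}

The proof in \cite{Sek18} rests on the theorem of Apostolov-Calderbank-Gauduchon \cite{ACG15} that suitable ambitoric coordinates exist. In these coordinates two quartics are determined by a linear system, and stability amounts to their positivity. The proof also needs a construction of Legendre \cite{Leg11} for equipoised trapezia and an example of Sz\'ekelyhidi \cite{Sze08} for parallel edges. Further computations are then required to show that the coordinates are available in the relevant range of $r$, and that this range is non-empty. The same method is applied to Hirzebruch surfaces in \cite[App. B]{AAS21}.

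Our observation is that both the coordinates and the quartics can be written down directly from the values of the associated affine function at the four vertices. No existence theorem is then needed, and trapezia and parallelograms need no separate construction. For opposite edges, stability reduces to the sign of one quadratic in $r$, which splits into two linear factors. For adjacent edges it reduces to the signs of two quadratics, and we exhibit a weight at which both are positive. The argument uses only calculus and linear algebra.

Several of the ideas are taken from earlier work. The integration by parts goes back to \cite{Don02}, and its use with separated formal solutions on quadrilaterals is due to \cite{Leg11} and \cite{ACG15}. Our coordinates are a normalisation of the ambitoric ones, and proposition \ref{criterion} is a closed form of the criterion of \cite{ACG15}. That article also identifies the role of the midpoints of the diagonals, through its notion of a temperate quadrilateral. The form \eqref{pde} of the extremal equation occurs in the work of Apostolov-Calderbank \cite{AC21} and P\'u\v{c}ek \cite{Puc25}. The use of convexity in the weights follows \cite{Sek18}, which refers to the thesis \cite[Sect. 4.5]{Sek16} for explicit formulae for the stability condition. What we add is the solution \eqref{AB}, its direct verification, and the deduction of theorem \ref{main} from it.

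The article is arranged as follows. Section \ref{background} contains the definitions, and in section \ref{statement} we compute the associated affine function and describe $r_0$ and $r_1$. We establish the integral formula in section \ref{formal} and prove theorem \ref{main} in section \ref{region}. In section \ref{hessian}, which the proof does not use, we check that our $r_0$ and $r_1$ are the numbers specified in \cite{Sek18}.

\section{Background}\label{background}

Let $Q$ be a convex quadrilateral with vertices $v_1,\dots,v_4$ in cyclic order and edges $E_i=[v_i,v_{i+1}]$. Indices are read modulo $4$. A \textit{weight} is a non-zero vector $w\in\mathbb{R}^4_{\geq0}$. It determines the measure $d\sigma$ on $\partial Q$ which is uniform of total mass $w_i$ on $E_i$. We fix an arbitrary reference weight $\omega$ with positive entries. Then $(1-r)E_i+rE_j$ denotes the weight with $w_i=(1-r)\omega_i$, $w_j=r\omega_j$ and the other two entries zero.

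Let $d\lambda$ be Lebesgue measure. For an affine function $\zeta$, put
\begin{align*}
\mathcal{L}_\zeta(f)=\int_{\partial Q}f\,d\sigma-\int_Q f\zeta\,d\lambda .
\end{align*}
The $L^2$ pairing on affine functions is non-degenerate, so exactly one $\zeta$ makes $\mathcal{L}_\zeta$ vanish on all of them. This is the \textit{associated affine function}, and the corresponding functional $\mathcal{L}$ is the Donaldson-Futaki invariant. Rescaling $d\lambda$ does not change $\mathcal{L}$, and \textit{we normalise so that $Q$ has area $3$.}

\begin{defn}
Call $f$ \textnormal{piecewise linear} if it is a maximum of finitely many affine functions. A weight is \textnormal{semistable} if $\mathcal{L}(f)\geq0$ for all such $f$. It is \textnormal{stable} if $\mathcal{L}(f)>0$ for all such $f$ that are not affine on $Q$.
\end{defn}

Both $\zeta$ and $\mathcal{L}$ are linear in $w$. Hence positive multiples of stable weights are stable, and so is every weight strictly between a semistable weight and a stable one.

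\section{Statement of result}\label{statement}

Let $T_i$ be the triangle $v_{i-1}v_iv_{i+1}$, and let $a_i\in(0,1)$ be the fraction of the area of $Q$ that it occupies. Then
\begin{align*}
a_i+a_{i+2}=1,\qquad \Pi:=a_1a_2a_3a_4\leq\tfrac1{16}.
\end{align*}
The triangles $T_1$ and $T_2$ have the common base $E_1$, so $E_1$ is parallel to $E_3$ exactly when $a_1=a_2$. For a weight $w$ and an affine function $\zeta$ we write
\begin{align*}
W_i=w_{i-1}+w_i,\qquad z_i=\zeta(v_i),\qquad \nu_i=z_i+z_{i+2},\qquad n_i=a_i\nu_i .
\end{align*}
Note that $\nu_{i+2}=\nu_i=n_i+n_{i+2}$. The diagonals meet at the point $a_{i+2}v_i+a_iv_{i+2}$, so the value $z_*$ of $\zeta$ there satisfies
\begin{align}\label{centre}
z_*=a_{i+2}z_i+a_iz_{i+2}=\nu_i-a_iz_i-a_{i+2}z_{i+2}\quad\text{for all }i.
\end{align}
Conversely, any four numbers with $a_3z_1+a_1z_3=a_4z_2+a_2z_4$ are the vertex values of an affine function.

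Let $h_i$ be the piecewise linear function which is affine on $T_i$, equals $1$ at $v_i$ and vanishes on $T_{i+2}$.

\begin{lem}\label{vertexlem}
An affine function $\zeta$ is the one associated to $w$ if and only if
\begin{align}\label{vertex}
W_i=a_iz_i+\tfrac12\nu_{i+1}\quad\text{for all }i.
\end{align}
In this case $\mathcal{L}(h_i)=\frac14a_{i+2}\nu_{i+1}$.
\end{lem}

\begin{proof}
Put $\epsilon_i=W_i-a_iz_i-\frac12\nu_{i+1}$. Since $T_i$ has area $3a_i$, the standard formulae for integrals over a triangle give
\begin{align*}
\int_{T_i}\zeta\,d\lambda=a_i(z_i+\nu_{i+1}),\qquad \int_{T_i}h_i\zeta\,d\lambda=\tfrac14a_i(2z_i+\nu_{i+1}).
\end{align*}
Also $\int_{\partial Q}h_i\,d\sigma=\frac12W_i$. Therefore
\begin{align*}
\mathcal{L}_\zeta(1)=\epsilon_i+\epsilon_{i+2},\qquad \mathcal{L}_\zeta(h_i)=\tfrac12\epsilon_i+\tfrac14a_{i+2}\nu_{i+1}.
\end{align*}
The function $\ell_i=a_ih_i-a_{i+2}h_{i+2}$ is affine, with the diagonal $v_{i-1}v_{i+1}$ as its zero set in $Q$, and $\mathcal{L}_\zeta(\ell_i)=\frac12(a_i\epsilon_i-a_{i+2}\epsilon_{i+2})$. As $1,\ell_1,\ell_2$ span the affine functions, $\mathcal{L}_\zeta$ vanishes on these exactly when every $\epsilon_i$ is zero.
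\end{proof}

From now on $\zeta$ is the associated affine function. Combining \eqref{vertex} at opposite vertices gives
\begin{align}\label{S}
S_i:=a_{i+2}W_i+a_iW_{i+2}=a_ia_{i+2}\nu_i+\tfrac12\nu_{i+1}.
\end{align}
Since $S_i>0$, \textit{at least one of $\nu_1,\nu_2$ is positive.} Solving \eqref{S} and \eqref{vertex}, we obtain
\begin{align}\label{explicit}
\nu_i=\frac{2S_{i+1}-4a_{i+1}a_{i+3}S_i}{1-4\Pi},\qquad z_i=\frac{2W_i-\nu_{i+1}}{2a_i}.
\end{align}
To the edge $E_i$ we attach the number
\begin{align}\label{cdef}
c_i=\nu_1\nu_2-(n_i+n_{i+1})(z_i+z_{i+1})+2w_i(\nu_1+\nu_2).
\end{align}
By \eqref{explicit}, it is an explicit quadratic form in $w$.

We can now give the numbers in theorem \ref{main}. After relabelling the vertices, the pair of edges is $(E_1,E_3)$ or $(E_1,E_2)$.
\begin{itemize}
\item For the opposite edges $E_1,E_3$,
\begin{align}\label{ropp}
r_0=\frac{2a_3a_4\omega_1}{\omega_3+2a_3a_4\omega_1},\qquad r_1=\frac{\omega_1}{\omega_1+2a_1a_2\omega_3}.
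\end{align}
\item For the adjacent edges $E_1,E_2$, regard $c_1$ and $c_2$ as polynomials of degree at most two in $r$. Then
\begin{align}\label{radj}
[r_0,r_1]=\{r\in[0,1]: c_1\geq0,\ c_2\geq0\}.
\end{align}
\end{itemize}
We will prove in particular that the set in \eqref{radj} is an interval of positive length.

\section{Formal solutions in closed form}\label{formal}

We begin with two algebraic lemmas. All our definitions are invariant under a cyclic shift of the indices, so each identity needs checking for one index only.

\begin{lem}\label{csum}
We have $c_i+c_{i+1}=3\nu_1\nu_2$. In particular $c_{i+2}=c_i$.
\end{lem}

\begin{proof}
Using \eqref{centre} for the first line and \eqref{vertex} for the second,
\begin{align*}
(n_1+n_2)(z_1+z_2)+(n_2+n_3)(z_2+z_3)&=\nu_1(\nu_1-z_*+z_2)+a_2\nu_2(\nu_1+2z_2),\\
2(w_1+w_2)(\nu_1+\nu_2)&=(2a_2z_2+\nu_1)(\nu_1+\nu_2).
\end{align*}
Hence $c_1+c_2=3\nu_1\nu_2+\nu_1(z_*-z_2+2a_2z_2-a_2\nu_2)$. The bracket equals $z_*-a_4z_2-a_2z_4$, which is zero.
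\end{proof}

For variables $m_1,\dots,m_4$, put
\begin{align*}
N=\sum_in_im_i,\quad Z=\sum_iz_im_i,\quad U_i=m_i+m_{i+1},\quad V_i=\nu_im_i+\nu_{i+1}m_{i+1},
\end{align*}
and
\begin{align*}
R=\sum_{i=1}^4w_iV_i(U_i-U_{i+2})-\frac16\sum_{i=1}^2c_i\big(U_i^2-4U_iU_{i+2}+U_{i+2}^2\big).
\end{align*}

\begin{lem}\label{identity}
$R=NZ+(\nu_2-\nu_1)(\nu_1m_1m_3-\nu_2m_2m_4)$.
\end{lem}

\begin{proof}
Both sides are invariant under the cyclic shift, as $c_{i+2}=c_i$. So it is enough to compare the coefficients of $m_1^2$, $m_1m_2$ and $m_1m_3$. We use \eqref{vertex} and lemma \ref{csum} throughout. The coefficient of $m_1^2$ in $R$ is
\begin{align*}
\nu_1W_1-\tfrac16(c_1+c_2)=n_1z_1 .
\end{align*}
That of $m_1m_2$ is
\begin{align*}
&w_1(\nu_1+\nu_2)-\nu_1w_4-\nu_2w_2+\tfrac13(2c_2-c_1)\\
&\qquad=2w_1(\nu_1+\nu_2)-\nu_1W_1-\nu_2W_2+2\nu_1\nu_2-c_1\\
&\qquad=2w_1(\nu_1+\nu_2)+\nu_1\nu_2-c_1-n_1z_1-n_2z_2\\
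&\qquad=n_1z_2+n_2z_1,
\end{align*}
by the definition of $c_1$. Finally, \eqref{centre} gives $W_1+W_3=\nu_1+\nu_2-z_*$ and $\nu_1z_*=n_1z_3+n_3z_1$. So the coefficient of $m_1m_3$ is
\begin{equation*}
-\nu_1(W_1+W_3)+\tfrac23(c_1+c_2)=n_1z_3+n_3z_1+(\nu_2-\nu_1)\nu_1 .\qedhere
\end{equation*}
\end{proof}

Suppose now that $\nu_1,\nu_2>0$, and let $\kappa=\sqrt{\nu_1\nu_2}$. For $(s,t)\in[0,1]^2$ we set
\begin{align*}
m_1=\frac{(1-s)(1-t)}{\sqrt{\nu_1}},\quad m_2=\frac{s(1-t)}{\sqrt{\nu_2}},\quad m_3=\frac{st}{\sqrt{\nu_1}},\quad m_4=\frac{(1-s)t}{\sqrt{\nu_2}}.
\end{align*}
Then $\nu_1m_1m_3=\nu_2m_2m_4$, so that $R=NZ$. Define
\begin{align*}
e=\sum_im_i>0,\qquad \mu=\frac1e\sum_im_iv_i:[0,1]^2\to Q,
\end{align*}
and note that $Z=e\cdot(\zeta\circ\mu)$. The two quartics are
\begin{equation}\label{AB}
\begin{aligned}
A(s)&=\kappa w_4\,s(1-s)^3+\tfrac12c_2\,s^2(1-s)^2+\kappa w_2\,s^3(1-s),\\
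B(t)&=\kappa w_1\,t(1-t)^3+\tfrac12c_1\,t^2(1-t)^2+\kappa w_3\,t^3(1-t).
\end{aligned}
\end{equation}

Let $f$ be piecewise linear and put $F=e\cdot(f\circ\mu)$. If $f=\max_k\ell_k$, then $F=\max_k\sum_im_i\ell_k(v_i)$ is a maximum of functions that are affine in $s$ and in $t$ separately. So for fixed $t$, the distribution $F_{ss}$ on $(0,1)$ is a finite non-negative combination of point masses. The same holds for $F_{tt}$ for fixed $s$.

\begin{lem}\label{formula}
If $\nu_1,\nu_2>0$, then $\mu$ restricts to a diffeomorphism $(0,1)^2\to Q^\circ$, and for every piecewise linear $f$,
\begin{align}\label{ibp}
\kappa^2\mathcal{L}(f)=\int_0^1\Big(\int_0^1\frac{A(s)}{e^3}F_{ss}\,ds\Big)dt+\int_0^1\Big(\int_0^1\frac{B(t)}{e^3}F_{tt}\,dt\Big)ds .
\end{align}
\end{lem}

\begin{proof}
We first pull back the measures. Orient the plane so that the vertices run anticlockwise, and let $P=\sum_im_i(1,v_i)\in\mathbb{R}^3$. The Jacobian of $\mu$ is $e^{-3}\det(P,P_s,P_t)$. This determinant is affine in $s$, since $P-sP_s$ and $P_s$ do not depend on $s$, and likewise it is affine in $t$. At the corner mapping to $v_i$ it equals $6a_i/(\sqrt{\nu_i}\,\nu_{i+1})$, which is also the value of $6\kappa^{-2}N$ there. Hence
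\begin{align}\label{jac}
\mu^*d\lambda=6\kappa^{-2}Ne^{-3}\,ds\,dt,\qquad N>0 .
\end{align}
On the side $t=0$ we have $\mu=(1-u)v_1+uv_2$, with $u=m_2/e$ and $du=\kappa^{-1}e^{-2}ds$. Thus
\begin{align}\label{bdry}
\kappa^2\int_{E_1}f\,d\sigma=\kappa w_1\int_0^1Fe^{-3}\big|_{t=0}\,ds .
\end{align}
The sides $s=1$, $t=1$ and $s=0$ parameterise $E_2$, $E_3$ and $E_4$ in the same way. So $\mu$ takes the boundary to the boundary, and on the open square it is a proper local diffeomorphism to $Q^\circ$. It is therefore a covering of $Q^\circ$, and hence a diffeomorphism.

Next we show that
\begin{align}\label{pde}
e^5\big((Ae^{-3})_{ss}+(Be^{-3})_{tt}\big)=-6NZ .
\end{align}
Write $e=\alpha(1-s)+\beta s$, where $\alpha,\beta$ depend only on $t$. Any polynomial of degree at most four is $C(1-s,s)$ for a unique quartic form $C(X,Y)$, and
\begin{align*}
e^5\big(C(1-s,s)\,e^{-3}\big)_{ss}=\big((\beta\partial_X-\alpha\partial_Y)^2C\big)(1-s,s).
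\end{align*}
Indeed, the polynomials $(s-s_0)^4$ span, and for these both sides equal $12(s-s_0)^2e(s_0,t)^2$. The operator $(\beta\partial_X-\alpha\partial_Y)^2$ sends $X^3Y$, $X^2Y^2$ and $XY^3$ to
\begin{align*}
6\beta X(\beta Y-\alpha X),\qquad 2(\alpha^2X^2-4\alpha\beta XY+\beta^2Y^2),\qquad 6\alpha Y(\alpha X-\beta Y).
\end{align*}
At $(X,Y)=(1-s,s)$ we have $\alpha X=U_4$, $\beta Y=U_2$, $\kappa\beta X=V_4$ and $\kappa\alpha Y=V_2$. Hence
\begin{align*}
e^5(Ae^{-3})_{ss}=-6w_4V_4(U_4-U_2)-6w_2V_2(U_2-U_4)+c_2(U_2^2-4U_2U_4+U_4^2).
\end{align*}
The term in $B$ is the same expression with the indices $4,2$ replaced by $1,3$, and $c_2$ by $c_1$. The sum is $-6R=-6NZ$, which proves \eqref{pde}.

Finally, $B$ vanishes at $0$ and $1$, with $B'(0)=\kappa w_1$ and $B'(1)=-\kappa w_3$. Integrating by parts twice,
\begin{align}\label{inner}
\int_0^1\frac{B}{e^3}F_{tt}\,dt=\kappa w_1Fe^{-3}\big|_{t=0}+\kappa w_3Fe^{-3}\big|_{t=1}+\int_0^1(Be^{-3})_{tt}F\,dt,
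\end{align}
and similarly for $A$. Integrate each of these in the remaining variable and add. The boundary terms give $\kappa^2\int_{\partial Q}f\,d\sigma$ by \eqref{bdry}. The other terms give $-\kappa^2\int_Qf\zeta\,d\lambda$ by \eqref{pde} and \eqref{jac}.
\end{proof}

\begin{prop}\label{criterion}
A weight is stable if and only if $\nu_1,\nu_2>0$ and $A,B>0$ on $(0,1)$. It is semistable if $\nu_1,\nu_2>0$ and $A,B\geq0$ on $(0,1)$.
\end{prop}

\begin{proof}
The second statement is immediate from \eqref{ibp}. Suppose that $\nu_1,\nu_2>0$, that $A,B>0$ on $(0,1)$ and that $\mathcal{L}(f)=0$. The inner integrals in \eqref{ibp} are non-negative, and they are continuous in the outer variable by \eqref{inner}. So they vanish identically, and $F$ is affine in each variable separately. Then $F$ is a polynomial, so $f$ is smooth on $Q^\circ$. Being piecewise linear, $f$ is affine. Thus the weight is stable.

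Conversely, suppose the weight is stable. Then $\nu_1,\nu_2>0$ by the formula for $\mathcal{L}(h_i)$ in lemma \ref{vertexlem}. Fix $s_0\in(0,1)$. The image of $\{s=s_0\}$ under $\mu$ is a line segment, so some non-constant affine function $\ell$ vanishes on it. Then $e\cdot(\ell\circ\mu)=(s-s_0)g(t)$ with $g$ affine. As the Jacobian of $\mu$ never vanishes, $g$ has no zero in $[0,1]$, and we may assume $g>0$. For $f=\max(0,\ell)$ we have $F=\max(0,s-s_0)\,g(t)$, and so
\begin{align*}
0<\kappa^2\mathcal{L}(f)=A(s_0)\int_0^1g(t)\,e(s_0,t)^{-3}\,dt .
\end{align*}
Hence $A(s_0)>0$. The same argument applies to $B$.
\end{proof}

\section{The stable region}\label{region}

We now read off what proposition \ref{criterion} says when two of the weights vanish, starting with adjacent edges.

\begin{prop}\label{adjacent}
Suppose $w_3=w_4=0$. If $c_1,c_2\geq0$, the weight is semistable. If $w_1,w_2>0$, it is stable if and only if $c_1,c_2\geq0$.
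\end{prop}

\begin{proof}
When $\nu_1,\nu_2>0$, the quartics are
\begin{align*}
A=s^2(1-s)\big(\tfrac12c_2(1-s)+\kappa w_2s\big),\qquad B=t(1-t)^2\big(\kappa w_1(1-t)+\tfrac12c_1t\big).
\end{align*}
So both claims follow from proposition \ref{criterion}, once we know that $c_1,c_2\geq0$ forces $\nu_1,\nu_2>0$.

Assume $c_1,c_2\geq0$. Then $3\nu_1\nu_2=c_1+c_2\geq0$, and one of $\nu_1,\nu_2$ is positive. Hence both are non-negative and every $n_i+n_{i+1}$ is positive. If $\nu_1\nu_2=0$, then all the $c_i$ vanish, and \eqref{cdef} for $i=3,4$ gives $z_1=z_3=-z_4$. Equation \eqref{vertex} for $i=4$ now reads $0=(a_4-1)z_4$. So $\zeta$ vanishes at three vertices, hence identically. This is impossible, as one of $\nu_1,\nu_2$ is positive.
\end{proof}

\begin{prop}\label{opposite}
Suppose $w_2=w_4=0$. The weight is stable if and only if $E_1$ and $E_3$ are not parallel and
\begin{align*}
w_1>2a_1a_2w_3,\qquad w_3>2a_3a_4w_1 .
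\end{align*}
In particular, a weight supported on a single edge is never stable.
\end{prop}

\begin{proof}
Here $W_1=W_2=w_1$ and $W_3=W_4=w_3$, so \eqref{vertex} gives $a_1z_1+a_4z_4=a_2z_2+a_3z_3$. Adding $a_1z_3+a_4z_2$ to both sides, we get $n_1+n_4=z_2+z_3$. Put $\xi=n_2-n_1$ and $\eta=n_3-n_4$. Then \eqref{cdef} and lemma \ref{csum} give
\begin{align*}
c_2&=(n_1+n_3)(n_2+n_4)-(n_2+n_3)(n_1+n_4)=\xi\eta,\\
c_1&=2\nu_1\nu_2+(n_2+n_3)(n_1+n_4).
\end{align*}

We claim that the weight is stable if and only if $c_2>0$. Necessity follows from proposition \ref{criterion}, since $A=\frac12c_2s^2(1-s)^2$. Conversely, let $c_2>0$. If only one of $\nu_1,\nu_2$ were positive, $\xi$ and $\eta$ would have opposite signs. So both are positive, whence $c_1>0$, and $A,B>0$ on $(0,1)$. This proves the claim.

It remains to express $\xi$ and $\eta$ in terms of $w$. Equations \eqref{S} read
\begin{align*}
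a_3w_1+a_1w_3=a_1a_3\nu_1+\tfrac12\nu_2,\qquad a_4w_1+a_2w_3=a_2a_4\nu_2+\tfrac12\nu_1 .
\end{align*}
With $\delta=a_2a_3-a_1a_4=a_2-a_1$, eliminating $w_3$ and $w_1$ in turn gives
\begin{align*}
\delta w_1=\tfrac12\xi+a_1a_2\eta,\qquad \delta w_3=a_3a_4\xi+\tfrac12\eta .
\end{align*}
Solving for $\xi$ and $\eta$, we find
\begin{align}\label{factor}
c_2=\frac{4\delta^2}{(1-4\Pi)^2}\,(w_1-2a_1a_2w_3)(w_3-2a_3a_4w_1).
\end{align}
The last two factors cannot both be negative, because $4\Pi<1$ and $w_1,w_3\geq0$. Since $\delta=0$ exactly when $E_1$ and $E_3$ are parallel, the result follows.
\end{proof}

The last ingredient is a single stable weight on a pair of adjacent edges. We find it by asking for $\zeta$ to be constant along a diagonal.

\begin{lem}\label{point}
The weight given by
\begin{align*}
w_1=a_1a_4+\frac{a_2}{2a_4},\qquad w_2=a_3a_4+\frac{a_2}{2a_4},\qquad w_3=w_4=0
\end{align*}
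has $c_1,c_2>0$.
\end{lem}

\begin{proof}
Take $(z_1,z_2,z_3,z_4)=(a_4,1/a_4,a_4,-1)$. These are the vertex values of an affine function, since $a_3z_1+a_1z_3=a_4=a_4z_2+a_2z_4$. We have $\nu_1=2a_4$ and $\nu_2=a_2/a_4$, and the right hand sides of \eqref{vertex} for $i=1,2,3,4$ are $w_1$, $w_1+w_2$, $w_2$ and $0$. So this is the associated affine function. As $\nu_1,\nu_2>0$ and $z_3+z_4=z_4+z_1=-a_2<0$, formula \eqref{cdef} shows that $c_1=c_3$ and $c_2=c_4$ are positive.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For the opposite edges $E_1,E_3$, put $w_1=(1-r)\omega_1$ and $w_3=r\omega_3$ in proposition \ref{opposite}. If the edges are parallel, no $r$ is stable. Otherwise the two inequalities become $r_0<r<r_1$, with $r_0,r_1$ as in \eqref{ropp}. We have $0<r_0<r_1<1$, since $4\Pi<1$.

For the adjacent edges $E_1,E_2$, let $G$ be the closed set on the right of \eqref{radj}. The values $r=0,1$ are not stable, by proposition \ref{opposite}. So by proposition \ref{adjacent}, the set of stable $r$ is $G\cap(0,1)$, and every point of $G$ is semistable. After rescaling the weight in lemma \ref{point}, we see that $G$ contains a neighbourhood of some $r_*\in(0,1)$. If $r\in G$, every point strictly between $r$ and $r_*$ is stable, and therefore lies in $G$. Thus $G$ is an interval $[r_0,r_1]$ with $r_0<r_*<r_1$.
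\end{proof}

\section{Relation to the Hessian condition}\label{hessian}

In \cite{Sek18}, the numbers $r_0$ and $r_1$ are specified as follows. For an edge of zero weight, consider $\mathcal{L}(\max(0,\ell))$ as a function of the two points where the line $\ell=0$ meets the neighbouring edges. This function has a critical point, with value zero, when the line contains the given edge. Then $r_0$ and $r_1$ are the end-points of the range of $r$ in which the determinant of the Hessian at this point is non-negative, for both edges of zero weight. By \eqref{radj} and \eqref{factor}, the next lemma shows that these are our numbers.

\begin{lem}
If $w_i=0$, the determinant attached to $E_i$ is a positive multiple of $c_i$.
\end{lem}

\begin{proof}
Take $i=2$. Choose affine coordinates $(u,y)$ with $v_2=(0,0)$, $v_3=(1,0)$ and $y(v_1)=a_2$. Then $y(v_4)=a_3$ and $d\lambda=6\,du\,dy$. For small $p,q\geq0$, let $f_{p,q}=\max(0,(1-u)p+uq-y)$. This family differs from the one above by a smooth change of parameters, a smooth positive factor, and possibly the addition of affine functions. None of these affects the sign of the determinant at a critical point with value zero.

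Up to terms of third order in $(p,q)$,
\begin{align*}
\mathcal{L}(f_{p,q})&=\frac{w_1p^2}{2a_2}+\frac{w_3q^2}{2a_3}-3\int_0^1\big((1-u)p+uq\big)^2\big((1-u)z_2+uz_3\big)\,du\\
&=\frac14\Big(\frac{\nu_1}{a_2}p^2+\frac{\nu_2}{a_3}q^2-(z_2+z_3)(p+q)^2\Big),
\end{align*}
where we used \eqref{vertex} with $W_2=w_1$ and $W_3=w_3$. The quadratic form in the last bracket has determinant
\begin{equation*}
\frac{\nu_1\nu_2-(n_2+n_3)(z_2+z_3)}{a_2a_3}=\frac{c_2}{a_2a_3}.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{ACG15}

\bibitem[AAS21]{AAS21}
V. Apostolov, H. Auvray and L. M. Sektnan,
\emph{Extremal K\"ahler Poincar\'e type metrics on toric varieties},
J. Geom. Anal. \textbf{31} (2021); arXiv:1711.08424.

\bibitem[AC21]{AC21}
V. Apostolov and D. M. J. Calderbank,
\emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics},
Math. Ann. \textbf{379} (2021); arXiv:1810.10618.

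\bibitem[ACG15]{ACG15}
V. Apostolov, D. M. J. Calderbank and P. Gauduchon,
\emph{Ambitoric geometry II: extremal toric surfaces and Einstein 4-orbifolds},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015); arXiv:1302.6979.

\bibitem[Don02]{Don02}
S. K. Donaldson,
\emph{Scalar curvature and stability of toric varieties},
J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[Leg11]{Leg11}
E. Legendre,
\emph{Toric geometry of convex quadrilaterals},
J. Symplectic Geom. \textbf{9} (2011); arXiv:0909.4512.

\bibitem[Puc25]{Puc25}
R. P\'u\v{c}ek,
\emph{Toric separable geometries and extremal K\"ahler metrics},
arXiv:2511.01722.

\bibitem[Sek16]{Sek16}
L. M. Sektnan,
PhD thesis, Imperial College London, 2016.

\bibitem[Sek18]{Sek18}
L. M. Sektnan,
\emph{An investigation of stability on certain toric surfaces},
New York J. Math. \textbf{24} (2018), 317--354; arXiv:1610.09419.

\bibitem[Sze08]{Sze08}
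G. Sz\'ekelyhidi,
\emph{Optimal test-configurations for toric varieties},
J. Differential Geom. \textbf{80} (2008), 501--523.

\end{thebibliography}

\end{document}
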